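\documentclass{article}
\usepackage[a4paper,total={6.5in,10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\uH}{\underline{\mathbf H}}
\newcommand{\bH}{\mathbf H}
\newcommand{\bN}{\mathbf N}
\newcommand{\bD}{\mathbf D}
\newcommand{\bU}{\mathbf U}
\newcommand{\bR}{\mathbf R}
\newcommand{\bL}{\mathbf L}
\newcommand{\bE}{\mathbf E}
\newcommand{\DD}{\mathbb D}

\title{Kazhdan-Lusztig polynomials for $\tilde B_2$: the thin region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Batistelli, Bingham and Plaza computed the Kazhdan-Lusztig basis of type $\tilde B_2$ outside four infinite strips, the thin region, for which they conjectured formulas. We prove their conjecture in full, so that the basis is now known for the whole group. We also give a closed formula for every Kazhdan-Lusztig polynomial $P_{x,w}$ with $w$ in the thin region, and we list all the vertices of infinite valency in the $W$-graph.
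\end{abstract}

\section{Introduction}

Kazhdan-Lusztig polynomials \cite{KL} are defined by a short recursion, yet there are few infinite Coxeter groups for which all of them are known. Libedinsky and Patimo \cite{LP} treated type $\tilde A_2$. In type $\tilde B_2$, Batistelli, Bingham and Plaza \cite{BBP} divided the group into a big, a thick and a thin region. They proved formulas for the first two and stated a conjecture for the third. This paper settles the thin region.

We keep the notation of \cite{BBP}. The group $W$ has Coxeter generators $S=\{s_0,s_1,s_2\}$ with $(s_1s_2)^4=(s_2s_0)^4=(s_0s_1)^2=1$. The automorphism $\varphi$ exchanging $s_0$ and $s_1$ is also written $w\mapsto w'$. The standard and Kazhdan-Lusztig bases of the Hecke algebra $\mathcal H$ are related by
\[
\uH_w=\sum_x v^{\ell(w)-\ell(x)}P_{x,w}(q)\,\bH_x,\qquad q=v^{-2},
\]
and $\mu(x,w)$ is the coefficient of $v\bH_x$ in $\uH_w$. Put $t_m=s_0$ for $m$ even and $t_m=s_1$ for $m$ odd, and define
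\[
\theta(0,0)=s_1s_2s_1s_2,\qquad \theta(m+1,0)=\theta(m,0)t_ms_2t_m,\qquad \theta(m,n+1)=\theta(m,n)t_ms_2t_m's_2 .
\]
We abbreviate $\theta_n=\theta(0,n)$. Up to $\varphi$, the \emph{big region} consists of the elements
\begin{equation}\label{big}
u\,\theta(m,n)\,\tilde u,\qquad u\in\{1,s_0,s_2s_0,s_1s_2s_0\},\quad \tilde u\in\{1,t_m,t_ms_2,t_ms_2t_m'\}.
\end{equation}
Let $d_n$ be the product of the first $n$ letters of $s_2s_1s_2s_0\,s_2s_1s_2s_0\cdots$. The \emph{thin region} consists of the elements $d_n$ and $s_0d_n$ with $n\ge3$ and their images under $\varphi$. The remaining nontrivial elements form the \emph{thick region}.

Our formulas use coordinates on $W$. Let $\DD$ be the infinite dihedral group on $\sigma_0,\sigma_1$. We label its elements by integers: $i$ is the reduced word of length $|i|$ that begins with $\sigma_1$ if $i>0$ and with $\sigma_0$ if $i<0$. Then
\begin{equation}\label{wreath}
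W=(\DD\times\DD)\rtimes\langle s_2\rangle,\qquad s_1=(\sigma_1,1),\quad s_0=(1,\sigma_0),
\end{equation}
where $s_2$ exchanges the factors. The \emph{coordinates} of $x=(i,j)s_2^e$ are the unordered pair $\{i,j\}$. If $t=s_e$ with $e\in\{0,1\}$, we write $\sigma_t=\sigma_e$. Set
\[
\rho_0=1+q^2z^3,\qquad \rho_1=z+q^2z^2,\qquad \Pi=(1-z)(1-qz)(1-q^2z^4).
\]
Writing $[z^m]$ for the coefficient of $z^m$, define for $\kappa\in\{0,1,2\}$ and $m\in\mathbb Z$
\[
G_\kappa(m)=[z^m]\,\frac{\rho_0^{2-\kappa}\rho_1^{\kappa}}{\Pi},\qquad \eta(m)=\sum_{m/2<e\le m}q^e .
\]
Both vanish for $m<0$.

\begin{theorem}\label{main}
Let $a\ge0$ and $t=t_{a+1}$, so that $d_{2a+2}=d_{2a+1}t$. Let $x\in W$ have coordinates $\{i,j\}$ with $|i|\ge|j|$, and put $m=a-|i|-|j|$. Then
\[
P_{x,d_{2a+1}}=\begin{cases}
G_\kappa(m),&\text{if } j\neq0;\\
G_1(m)-\eta(m),&\text{if } j=0,\ i<0,\text{ and $i,a$ are odd;}\\
G_0(m)-q^{-1}\eta(m+1),&\text{if } j=0,\ i<0,\text{ and $i,a$ are even;}\\
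G_0(m)-\eta(m)-\eta(m-1),&\text{if } i=j=0;\\
G_0(m)-\eta(m),&\text{otherwise.}
\end{cases}
\]
Here $\kappa$ counts how many of the following two conditions hold: the words $i$ and $j$ both begin with $\sigma_0$; they both end with $\sigma_t$.
\end{theorem}

Theorem \ref{rest} gives closed formulas for all the other elements of the thin region. Our second result is \cite[Conjecture 6.1]{BBP}. Let $\bN_w=\sum_{x\le w}v^{\ell(w)-\ell(x)}\bH_x$, let $\bD_w^y$ be the part of this sum with $x\not\le y$, and let $\bU_w=\bN_w+\bD_{w'}^w$. Sums over $n$ start at $n=0$, and a basis element $\uH$ involving a $\theta$ with a negative index is zero.

\begin{theorem}\label{conj}
The following identities hold for all $k\ge1$.
\begin{enumerate}
\item Reading $s_2s_1\theta'_{-1}s_1s_2$ as $s_2s_1s_0s_2$, which is its value under the recursion defining $\theta$,
\begin{align*}
\uH_{d_{4k+3}}={}&\bN_{d_{4k+3}}+v\bD_{\theta_{k-1}}^{s_2s_1\theta'_{k-2}s_1s_2}+(v+v^3)\uH_{\theta_{k-2}}+v\uH_{s_2s_1s_0s_2}+v\sum_{n\le k-3}\bigl(\uH_{\theta_n}+\uH_{\theta'_n}\bigr)\\
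&+v\sum_{n\le k-2}\bigl(\bU_{s_2s_1\theta'_ns_1s_2}+\bU_{\theta_ns_0s_2}+\uH_{s_2s_0\theta_n}+\uH_{s_2s_1\theta'_n}\bigr).
\end{align*}
\item On the right,
\begin{align*}
\uH_{d_{4k}}\uH_{s_2}&=\uH_{d_{4k+1}}+\uH_{d_{4k-1}}+\textstyle\sum_{n\le k-2}\uH_{\theta(1,n)}+\sum_{n\le k-3}\uH_{s_2s_0\theta(1,n)},\\
\uH_{d_{4k+1}}\uH_{s_1}&=\uH_{d_{4k+2}}+\textstyle\sum_{n\le k-2}\uH_{\theta_n}+\sum_{n\le k-3}\uH_{s_2s_0\theta_n},\\
\uH_{d_{4k+2}}\uH_{s_2}&=\uH_{d_{4k+3}}+\uH_{d_{4k+1}}+\textstyle\sum_{n\le k-2}\uH_{s_2s_1\theta'(1,n)}+\sum_{n\le k-3}\uH_{\theta'(1,n)},\\
\uH_{d_{4k+3}}\uH_{s_0}&=\uH_{d_{4k+4}}+\textstyle\sum_{n\le k-2}\uH_{s_2s_1\theta'_n}+\sum_{n\le k-3}\uH_{\theta'_n}.
\end{align*}
\item On the left,
\begin{align*}
\uH_{s_0}\uH_{d_{4k}}&=\uH_{s_0d_{4k}}+\textstyle\sum_{n\le k-3}\bigl(\uH_{\theta'_ns_1s_2s_0}+\uH_{\theta'_ns_1}\bigr),\\
\uH_{s_0}\uH_{d_{4k+1}}&=\uH_{s_0d_{4k+1}}+\textstyle\sum_{n\le k-2}\uH_{\theta'_n}+\sum_{n\le k-3}\uH_{\theta'_ns_1s_2},\\
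\uH_{s_0}\uH_{d_{4k+2}}&=\uH_{s_0d_{4k+2}}+\uH_{\theta'_{k-2}s_1}+\textstyle\sum_{n\le k-3}\bigl(2\uH_{\theta'_ns_1}+\uH_{\theta'(1,n)}\bigr),\\
\uH_{s_0}\uH_{d_{4k+3}}&=\uH_{s_0d_{4k+3}}+\textstyle\sum_{n\le k-2}\uH_{\theta'_ns_1s_2}+\sum_{n\le k-3}\uH_{\theta'_n}.
\end{align*}
\end{enumerate}
\end{theorem}

Together with the theorems of \cite{BBP}, this describes $\uH_w$ for every $w\in W$.

The $W$-graph joins $x<w$ when $\mu(x,w)\ne0$. Its failure to be locally finite in type $\tilde B_2$ was first asserted by Lusztig \cite{Lu97} (see the discussion in \cite[\S1]{BBP}) and was established by Wang \cite{Wa}. Wang determined most of the numbers $\mu(x,w)$, but left open the case of $x$ in the big region and $w$ in the thin region, which our formulas cover. It was noted in \cite{BBP} that the conjecture would give infinitely many vertices of infinite valency. We find all of them.

\begin{theorem}\label{valency}
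An element $x\in W$ has infinite valency if and only if $x$ or $x'$ is of one of the following forms:
\begin{enumerate}
\item[(i)] $u\theta(m,n)\tilde u$ as in \eqref{big}, where $m$ is at most the number of factors among $u,\tilde u$ that equal $1$;
\item[(ii)] $u\,s_0s_1\,\tilde u^{-1}$ with $u,\tilde u\in\{1,s_2,s_0s_2,s_1s_2\}$.
\end{enumerate}
\end{theorem}

Here is an example with $a=5$. The elements $\theta_0$, $s_0\theta_0$, $\theta_0s_0$ and $s_0\theta_0s_0$ have coordinates $\{1,1\}$, $\{-2,1\}$, $\{2,1\}$ and $\{-3,1\}$, all with $\kappa=0$. The correction terms in Theorem \ref{rest} vanish in this case, and we get
\[
P_{s_0\theta_0s_0,\;s_0d_{11}s_0}=G_0(3)+2qG_0(2)+q^2G_0(1)=1+3q+6q^2+4q^3 .
\]
The two lengths are $6$ and $13$, so this pair has $\mu=4$.

The plan of writing down a candidate and proving it self-dual by a recurrence is that of \cite{LP,BBP}, and we use the formulas of \cite{BBP} for the big region as input. The description \eqref{wreath} is standard. Its advantage here is that the recurrence splits into independent blocks of four numbers, so no counting of intervals and no monotonicity argument is needed. Among related works, Xie \cite{Xie} factors the Kazhdan-Lusztig basis in rank two modulo lower cells; the sums in Theorem \ref{conj}(2) and (3) are invisible in that quotient. Krylov and Suzuki \cite{KS} compute values at $1$ of parabolic inverse Kazhdan-Lusztig polynomials on the subregular cell. Coulembier, O'Sullivan and Tubbenhauer \cite[\S6]{COT} study the coefficient sums at $v=1$ of the elements $\uH_{d_n}$.

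Section 2 develops the coordinates and describes the lower intervals we need. Section 3 contains the multiplication rule and two computations in the big region. We prove Theorem \ref{main} in Section 4, Theorem \ref{conj} in Section 5 and Theorem \ref{valency} in Section 6.

\section{Coordinates and lower intervals}

All congruences are modulo $2$. We write $\chi(\cdot)$ for the truth value $0$ or $1$ of a statement, and $D_L,D_R$ for descent sets.

\subsection{Coordinates}

Let $\DD$ act on $\mathbb R$ by $\sigma_1(y)=1-y$ and $\sigma_0(y)=-1-y$, so that the word $i$ sends $0$ to $i$. Then $s_1,s_0,s_2$ act on $\mathbb R^2$ as the reflections in the sides of the triangle $-\frac12<y_2<y_1<\frac12$. This is the usual realization of $W$, and it justifies \eqref{wreath}. The element $(i,j)s_2^e$ sends the origin to $(i,j)$. Coordinates parametrize the double cosets $\langle s_2\rangle x\langle s_2\rangle$. We denote by $w_{i,j}=w_{j,i}$ the longest element with coordinates $\{i,j\}$, and we put $\|x\|=|i|+|j|$. The map $\varphi$ negates both coordinates, and inversion reverses both words.

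\begin{lemma}\label{length}
If $|i|\ge|j|$, then $\ell(w_{i,j})=2|i|+|j|+1$.
\end{lemma}
\begin{proof}
The reflecting lines are given by $y_1\in\frac12+\mathbb Z$, $y_2\in\frac12+\mathbb Z$, $y_1-y_2\in2\mathbb Z$ and $y_1+y_2\in1+2\mathbb Z$. Each point of $\mathbb Z^2$ lies on exactly one of them. Hence $\ell(w_{i,j})$ is the number of lines meeting the closed segment from $(0,0)$ to $(i,j)$. This number is $|i|+|j|+\lfloor|i-j|/2\rfloor+1+\lceil|i+j|/2\rceil$.
\end{proof}

Multiplying out gives $\theta(m,n)=(m+1,m+2n+1)s_2^m$. The defining word of $\theta(m,n)$ and the products \eqref{big} are reduced \cite{BBP}. Comparing lengths, we get $d_{2a+1}=w_{a,0}$, $s_2s_1s_0s_2=w_{1,-1}$ and
\begin{equation}\label{dict}
\begin{aligned}
\theta(m,n)&=w_{m+2n+1,\,m+1},& s_2s_0\theta(m,n)&=w_{-m-2n-2,\,m+1},\\
\theta(m,n)t_ms_2&=w_{m+2n+2,\,m+1},& s_2s_0\theta(m,n)t_ms_2&=w_{-m-2n-3,\,m+1}.
\end{aligned}
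\end{equation}

\subsection{Blocks}

Fix $t\in\{s_0,s_1\}$. For each $f\ge1$ there is one word of length $f$ that ends with $\sigma_t$.

\begin{definition}
Let $f\ge g\ge1$. Let $i_+,j_+$ be the words of lengths $f,g$ ending with $\sigma_t$, and put $i_-=i_+\sigma_t$ and $j_-=j_+\sigma_t$. The \emph{$t$-block} $(f,g)$ is the list of pairs
\[
x_0=\{i_-,j_-\},\qquad x_1=\{i_-,j_+\},\qquad x_2=\{i_+,j_-\},\qquad x_3=\{i_+,j_+\}.
\]
We write $y^t_{f,g}=w_{i_+,j_+}$. \emph{Left $t$-blocks} are defined in the same way, using first letters.
\end{definition}

Every pair lies in exactly one $t$-block, and $x_1=x_2$ if $f=g$. By \eqref{dict}, for $t=s_1$ we have
\begin{equation}\label{ys}
y^t_{2n+1,1}=\theta_n,\quad y^t_{2n+2,1}=s_2s_0\theta_n,\quad y^t_{2n+2,2}=\theta'(1,n),\quad y^t_{2n+3,2}=s_2s_1\theta'(1,n).
\end{equation}
For $t=s_0$ one applies $\varphi$.

\begin{lemma}\label{order}
If $y$ is the shortest element of $y\langle t,s_2\rangle$, then the coordinates of $y$, $yt$, $ys_2t$, $yts_2t$ are, in this order, the pairs $x_0,x_1,x_2,x_3$ of a $t$-block.
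\end{lemma}
\begin{proof}
Right multiplication by $t$ multiplies one coordinate by $\sigma_t$, and right multiplication by $s_2t$ does the same to the other. The wall crossed by $t$ is horizontal or vertical, so the length goes up exactly when that coordinate gets longer. This identifies $x_0$ and $x_3$, and it suffices if $f=g$. If $f>g$, the four points of $\mathbb Z^2$ lie strictly on one side of the line $y_1=y_2$. Left multiplication by $s_2$ then changes all lengths in the coset by the same amount, and Lemma \ref{length} distinguishes $x_1$ from $x_2$.
\end{proof}

\subsection{Lower intervals}

\begin{lemma}\label{interval}
Let $b\in\{1,2\}$, $c\ge b$ and $c\equiv b$. Let $x$ lie in the $t$-block $(f,g)$, and put $p=\chi(f\not\equiv b)+\chi(g\not\equiv b)$. Then $x\le y^t_{c,b}$ if and only if $f+g+p\le c+b$.
\end{lemma}
\begin{proof}
Using $\varphi$, we may assume $y^t_{c,b}=\theta(m,n)$ with $m=b-1$ and $c=2n+b$. Then $p$ is the number of negative words among $i_+,j_+$. The triangles of $x\langle t,s_2\rangle$ surround a vertex $V$, and $\langle s_1,s_2\rangle$ acts by signed permutations about $O=(\frac12,\frac12)$. The Bruhat order on the corresponding double cosets is the dominance order (\cite[\S2]{Lu83}; compare \cite[Lemma 2.4]{BBP}). That is, $x\le\theta(m,n)$ if and only if $V-O$ lies in the convex hull of the signed permutations of $(m,m+2n)$. The entry of $V-O$ attached to $i_+$ is $f-1$ if $i_+>0$ and $-f$ if $i_+<0$, and likewise for $j_+$. Both entries are congruent to $m\le1$. So the condition only says that their absolute values, whose sum is $f+g-2+p$, add up to at most $2n+2m$.
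\end{proof}

\section{Multiplication rules in the Hecke algebra}

\subsection{Known results}

We use the following facts from \cite{KL,KL2}, together with their left versions. A self-dual element of $\bH_w+\sum_x v\mathbb Z[v]\bH_x$ equals $\uH_w$. The polynomial $P_{x,w}$ has non-negative coefficients, and $P_{x,w}(0)=\chi(x\le w)$. If $ws>w$, then
\begin{equation}\label{mult}
\uH_w\uH_s=\uH_{ws}+\sum_{xs<x<w}\mu(x,w)\uH_x .
\end{equation}
If $ws<w$, then $\uH_w\uH_s=(v+v^{-1})\uH_w$, $P_{x,w}=P_{xs,w}$, and
\begin{equation}\label{desc}
\mu(x,w)\ne0\ \text{ and }\ xs>x\quad\Longrightarrow\quad x=ws .
\end{equation}

\begin{theorem}[{\cite[Theorems 1.1 and 5.7, Lemma 4.3]{BBP}}]\label{known}\leavevmode
\begin{enumerate}
\item[(a)] $\uH_{\theta(m,n)}=\sum v^{(m-m_1)+2(n-n_1)}\bN_{\theta(m_1,n_1)}$, summed over $0\le m_1\le m$ and $0\le n_1\le n$ such that $m_1\equiv m$, and $n_1\equiv n$ if $m_1=0$.
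\item[(b)] $\uH_{u\theta(m,n)\tilde u}=X\uH_{\theta(m,n)}Y$. In the order of \eqref{big}, $X$ is $1$, $\uH_{s_0}$, $\uH_{s_2}\uH_{s_0}-1$ or $\uH_{s_1}\uH_{s_2}\uH_{s_0}-\uH_{s_1}-\uH_{s_0}$, and $Y$ is $1$, $\uH_{t_m}$, $\uH_{t_m}\uH_{s_2}-1$ or $\uH_{t_m}\uH_{s_2}\uH_{t_m'}-\uH_{t_m}-\uH_{t_m'}$.
\item[(c)] $\uH_{\theta_n}(\uH_{s_0}\uH_{s_2}\uH_{s_0}-2\uH_{s_0})=\uH_{\theta(1,n)}+\uH_{\theta(1,n-1)}$.
\item[(d)] For $e_{3k+1}=s_0s_1(s_2s_0s_1)^k$ one has $\uH_{e_{3k+1}}=\sum_{i=0}^kv^i\bN_{e_{3(k-i)+1}}$.
\end{enumerate}
\end{theorem}

Part (b) is an instance of the factorization in the lowest two-sided cell due to Xi; see \cite{Bl}.

\subsection{The block rule}

For a finitely supported function $F\colon W\to\mathbb Z[q]$, put $\Phi_N(F)=\sum_xv^{N-\ell(x)}F(x)\bH_x$. For $s\in S$ define
\[
(F*s)(x)=F(\min\{x,xs\})+qF(\max\{x,xs\}),
\]
and define $s*F$ symmetrically. Then $\Phi_N(F)\uH_s=\Phi_{N+1}(F*s)$ and $\Phi_N(F)=\Phi_{N+2}(qF)$.

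\begin{lemma}\label{rule}
Suppose that $F(x)$ depends only on the coordinates of $x$. Then $\Phi_N(F)(\uH_t\uH_{s_2}-1)=\Phi_{N+2}(F^+)$, where $F^+$ also depends only on coordinates. If $F$ has values $(F_0,F_1,F_2,F_3)$ on a $t$-block, then $F^+$ has values
\[
\bigl(F_0+qF_1+q^2F_2,\ \ F_0+qF_1+q^2F_3,\ \ F_0+qF_2+q^2F_3,\ \ F_1+qF_2+q^2F_3\bigr).
\]
The same holds for left multiplication by $\uH_{s_2}\uH_t-1$ and left $t$-blocks.
\end{lemma}
\begin{proof}
We have $F^+=F*t*s_2-qF$, which is invariant under $s_2$ on both sides. Take $y$ as in Lemma \ref{order} and put $E_{ij}=F_i+qF_j$. On the cosets of $\langle t\rangle$ with shortest elements $y$, $ys_2$, $yts_2$, $ys_2ts_2$, the function $F*t$ takes the values $E_{01},E_{02},E_{13},E_{23}$. So $F*t*s_2$ has values $E_{01}+qE_{02}$, $E_{01}+qE_{13}$, $E_{02}+qE_{23}$, $E_{13}+qE_{23}$ on the block. Now subtract $qF$. The left version follows by inversion.
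\end{proof}

\subsection{Two sums in the big region}

Put $\Delta_1=(1-z^2)(1-q^2z^4)$, $\Delta_2=(1-z^2)(1-qz^2)$ and
\[
M_0=z+(q+q^2)z^3,\qquad M_1=1+qz^2+q^2z^4,\qquad M_2=(1+q)z+q^2z^3 .
\]
For a block $(f,g)$, let $\zeta=0$ if $g\ge2$, $\zeta=q$ if $f>g=1$, and $\zeta=1+q$ if $f=g=1$.

\begin{lemma}\label{ypoly}
Let $b\in\{1,2\}$ and $c\ge b$. Let $x$ and $p$ be as in Lemma \ref{interval}, and put $m=c+b-f-g$. Then
\[
P_{x,y^t_{c,b}}=\begin{cases}[z^m]\,z^p/\Delta_b,&\text{if } c\equiv b;\\[2pt]
[z^m]\,M_p/\Delta_b-\chi(b=2,\ m\ge0)\,\zeta\,q^{\lceil m/2\rceil-1},&\text{if } c\not\equiv b.\end{cases}
\]
The right-hand side vanishes for integers $c<b$.
\end{lemma}
\begin{proof}
The case $c\equiv b$ follows from Theorem \ref{known}(a) and Lemma \ref{interval}. For $c<b$ that expression vanishes because $f+g+p\ge2b$. The second expression is obtained linearly from the first below, so it vanishes for $c<b$ too.

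Let $c\not\equiv b$. Put $u=t'$ if $b=1$ and $u=t$ if $b=2$. By \eqref{ys} and Theorem \ref{known}(b), $\uH_{y^t_{c,b}}=(\uH_{s_2}\uH_u-1)\uH_{y^t_{c-1,b}}$. The polynomial is constant on $t$-blocks, so we evaluate it at $x_3$. Exactly $p$ of the two words in $x_3$ begin with $\sigma_u$. We apply Lemma \ref{rule} to the left $u$-block of $x_3$.

Suppose $b=1$ or $g\ge2$. All words in this left block end with $\sigma_t$, and prefixing $\sigma_u$ raises $f+g+p$ by $2$. So the values for $y^t_{c-1,b}$ are $[z^{m+p-1}]\,(1,z^2,z^2,z^4)/\Delta_b$. The block rule turns the numerators into $z^{-1}M_0$, $M_1$, $M_1$, $zM_2$, as required.

Suppose $b=2$ and $g=1$. The words $j_+=\sigma_t$ and $0$ are now paired both on the left and on the right. If $f>1$, the values are $[z^{m+p-3}]\,(1,1,z^2,z^2)/\Delta_2$. Our pair is the second entry when $p=1$ and the last when $p=2$. If $f=1$, all four values are $[z^{m-3}]\,1/\Delta_2$. In these three cases the block rule gives $[z^m]$ of a fraction with denominator $\Delta_2$ and numerator
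\[
M_1-(1-z^2),\qquad M_2-qz(1-z^2),\qquad M_2-(1+q)z(1-z^2),
\]
respectively. Since $(1-z^2)/\Delta_2=1/(1-qz^2)$, this is the stated correction.
\end{proof}

\begin{definition}\label{defR}
Let $a\ge0$, $t=t_{a+1}$ and $b\in\{1,2\}$. We define $\bR^b_a=\sum_c\uH_{y^t_{c,b}}$, summed over $b\le c\le a+2b-5$, with $c=a+2b-6$ omitted if $a\equiv b$.
\end{definition}

By \eqref{ys}, the sums over $n$ in the four lines of Theorem \ref{conj}(2) add up to $\bR^2_{2k-1}$, $\bR^1_{2k}$, $\bR^2_{2k}$ and $\bR^1_{2k+1}$, respectively. With $t=t_{a+1}$, we attach to the $t$-block $(f,g)$ the quantities
\begin{equation}\label{blockdata}
n=a+1-f-g,\qquad l=\chi(i_+<0\text{ and }j_+<0),\qquad
\varepsilon=\begin{cases}q^{-1}\eta(n+1),&\text{if $a$ and $n$ are even;}\\ \eta(n),&\text{otherwise.}\end{cases}
\end{equation}
Directly from the definition of $\eta$,
\begin{equation}\label{eta}
\eta(m+1)=q\eta(m)\quad(m\text{ odd}),\qquad \eta(m+1)=q\eta(m)+q^{m/2+1}\quad(m\ge0\text{ even}).
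\end{equation}

\begin{proposition}\label{Rform}
We have $\bR^b_a=\Phi_{2a+b+1}(R^b)$, where $R^b$ is constant on each $t$-block, with values
\[
R^1=[z^n]\,\frac{q^3z^3\rho_l}{\Pi},\qquad R^2=[z^n]\,\frac{q(1+qz^2)\rho_l}{\Pi}-\zeta\varepsilon .
\]
\end{proposition}
\begin{proof}
Since $\ell(y^t_{c,b})=2c+b+1$, we have $R^b(x)=\sum_cq^{a-c}P_{x,y^t_{c,b}}$. By Lemma \ref{ypoly} we may let $c$ run down to $-\infty$. Leave aside the term with $\zeta$ for the moment. Summing two geometric series gives
\begin{equation}\label{geom}
q^{5-2b}\,[z^{n+3b-6}]\,\frac{N}{(1-q^2z^2)\Delta_b},\qquad
N=\begin{cases}z^p+qzM_p,&\text{if } a\not\equiv b;\\ M_p+q^3z^{p+3},&\text{if } a\equiv b.\end{cases}
\end{equation}
Here $p$ is the number of negative words among $i_+,j_+$ in the first case, and the number of positive ones in the second. Compare $N$ with
\begin{align*}
(1+z)(1+qz)\rho_0&=\bigl(1+qz^2+(q^2+q^3)z^4\bigr)+\bigl((1+q)z+q^2z^3+q^3z^5\bigr),\\
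(1+z)(1+qz)\rho_1&=\bigl((1+q+q^2)z^2+q^3z^4\bigr)+\bigl(z+(q+q^2+q^3)z^3\bigr).
\end{align*}
In all six cases, $N$ is the part of $(1+z)(1+qz)\rho_l$ whose exponents have the parity of $n+3b-6$. The denominator in \eqref{geom} is even in $z$, so we may replace $N$ by this whole product. This gives the two fractions in the statement.

For $b=2$ it remains to sum the corrections. Put $h=a-c$ with $c$ odd. They add up to $\zeta q^{-1}\sum q^{\lceil(n+1+h)/2\rceil}$, summed over $1\le h\le n+1$ with $h\not\equiv a$. The sum equals $\eta(n+1)$ for $a$ even and $q\eta(n)$ for $a$ odd. By \eqref{eta} it is $q\varepsilon$ in both cases.
\end{proof}

\section{Kazhdan-Lusztig polynomials for the elements $d_{2a+1}$}

Let $Q_a$ be the function on the right-hand side of Theorem \ref{main}, and put $\hat{\uH}_a=\Phi_{2a+1}(Q_a)$. We show that these elements satisfy a self-dual recurrence.

\begin{lemma}\label{idents}
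For $l\in\{0,1\}$ and all integers $m$,
\begin{align}
G_{l+1}(m+2)-G_l(m+1)&=q^2\bigl(G_l(m)-G_{l+1}(m-1)\bigr),\label{I1}\\
G_0(m)-\eta(m)&=G_1(m)-q\eta(m-1)&&\text{if $m$ is odd},\label{I2}\\
G_0(m)-q^{-1}\eta(m+1)&=G_2(m)-q^2\eta(m-2)&&\text{if $m$ is even}.\label{I3}
\end{align}
\end{lemma}
\begin{proof}
The first identity follows from $\rho_1-z\rho_0=q^2z^2(\rho_0-z\rho_1)$. Next, $(\rho_0-\rho_1)/\Pi=(1+qz)/(1-q^2z^4)$. Hence the odd part of $\rho_0(\rho_0-\rho_1)/\Pi$ is $qz/(1-qz^2)$, and the even part of $(\rho_0^2-\rho_1^2)/\Pi$ is $(1+q^2z^2)/(1-qz^2)$. So $G_0(m)-G_1(m)=q^{(m+1)/2}$ for odd $m>0$, and $G_0(m)-G_2(m)=q^{m/2}+\chi(m>0)\,q^{m/2+1}$ for even $m\ge0$. Now use \eqref{eta}. For $m<0$ both sides of \eqref{I2} and \eqref{I3} vanish.
\end{proof}

\begin{lemma}\label{values}
Let $t=t_{a+1}$ and use the notation \eqref{blockdata}. On the $t$-block $(f,g)$,
\begin{align*}
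Q_a&=\bigl(G_l(n+1),\,G_l(n),\,G_l(n),\,G_{l+1}(n-1)\bigr)-\varepsilon\,\mathbf e,\\
Q_{a+1}&=\bigl(G_{l+1}(n+2),\,G_l(n+1),\,G_l(n+1),\,G_l(n)\bigr)-\varepsilon\,\mathbf e^+,
\end{align*}
where
\[
\begin{array}{c|ccc}
&g\ge2&f>g=1&f=g=1\\\hline
\mathbf e&0&(q,0,1,0)&(1+q,1,1,0)\\
\mathbf e^+&0&(q^2,0,q,0)&(q+q^2,q,q,0)
\end{array}
\]
\end{lemma}
\begin{proof}
For pairs with two nonzero entries this is the definition. Indeed, both words end with $\sigma_t$ only in $x_3$, and both end with $\sigma_{t'}$ only in $x_0$.

Let $f>g=1$, so that $x_0=\{i_-,0\}$ and $x_2=\{i_+,0\}$. Here $n=a-f$ is odd exactly when $i_+>0$. We have $l=1$ exactly when $i_+<0$ and $a$ is odd. In all cases
\[
Q_a(x_0)=Q_{a+1}(x_2)=G_0(n+1)-\eta(n+1),
\]
which equals $G_l(n+1)-q\varepsilon$ by \eqref{eta} if $l=0$ and by \eqref{I2} if $l=1$. The other two values are
\[
\begin{array}{l|ll}
&Q_a(x_2)&Q_{a+1}(x_0)\\\hline
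i_+>0&G_0(n)-\eta(n)&G_0(n+2)-\eta(n+2)\\
i_+<0,\ a\text{ even}&G_0(n)-q^{-1}\eta(n+1)&G_1(n+2)-\eta(n+2)\\
i_+<0,\ a\text{ odd}&G_1(n)-\eta(n)&G_0(n+2)-q^{-1}\eta(n+3).
\end{array}
\]
The first column is $G_l(n)-\varepsilon$. The second is $G_{l+1}(n+2)-q^2\varepsilon$: use \eqref{I2} and \eqref{eta} in the first row, \eqref{eta} in the second, and \eqref{I3} in the third.

Let $f=g=1$. Then $n=a-1$, $\varepsilon=\eta(n)$ and $l=\chi(a\text{ odd})$. The values at $x_1=x_2$ are computed as above. At $x_0=\{0,0\}$ we have
\[
Q_a=G_0(n+1)-\eta(n+1)-\eta(n)=G_l(n+1)-(1+q)\varepsilon,\qquad Q_{a+1}=G_0(n+2)-\eta(n+2)-\eta(n+1).
\]
For $a$ even, \eqref{I2} and \eqref{eta} turn the last expression into $G_1(n+2)-(q+q^2)\varepsilon$. For $a$ odd, \eqref{eta} gives $\eta(n+2)+\eta(n+1)=q^{-1}\eta(n+3)+q\eta(n)$, and then \eqref{I3} gives $G_2(n+2)-(q+q^2)\varepsilon$.
\end{proof}

\begin{proposition}\label{rec}
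For $a\ge0$ and $t=t_{a+1}$,
\[
\hat{\uH}_a(\uH_t\uH_{s_2}-1)=\hat{\uH}_{a+1}+(v+v^{-1})\bR^1_a+\bR^2_a .
\]
\end{proposition}
\begin{proof}
We must show that $Q_a^+=Q_{a+1}+(1+q)R^1+R^2$ on every $t$-block. We have $q\rho_0+q^2z\rho_1=(1+q)q^3z^3+q(1+qz^2)$. So Proposition \ref{Rform} gives
\[
(1+q)R^1+R^2=C-\zeta\varepsilon,\qquad C=qG_l(n)+q^2G_{l+1}(n-1).
\]
Apply Lemma \ref{rule} to the vectors in Lemma \ref{values}. The vector of $G$'s for $Q_a$ goes to the one for $Q_{a+1}$ plus $C\,(1,1,1,1)$. This is \eqref{I1} in the first entry and is immediate in the others. The two nonzero vectors $\mathbf e$ go to
\[
(q+q^2,\,q,\,2q,\,q)\qquad\text{and}\qquad(1+2q+q^2,\,1+2q,\,1+2q,\,1+q).
\]
In both cases this is $\mathbf e^++\zeta\,(1,1,1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\hat{\uH}_0=\uH_{s_2}$, so every $\hat{\uH}_a$ is self-dual by Proposition \ref{rec}. It remains to bound the degrees. In every monomial of $\rho_0,\rho_1,\Pi$, the exponent of $q$ is at most that of $z$. Keeping only the monomials where they are equal turns $\rho_0,\rho_1,\Pi$ into $1$, $q^2z^2$, $1-qz$. Therefore
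\begin{equation}\label{top}
\deg G_\kappa(m)\le m,\qquad [q^m]\,G_\kappa(m)=\chi(m\ge2\kappa).
\end{equation}
By Lemma \ref{length}, the coefficient of $\bH_{w_{i,j}}$ in $\hat{\uH}_a$ is $v^{2m+|j|}Q_a(w_{i,j})$. If $j\ne0$, it lies in $v\mathbb Z[v]$ by \eqref{top}. If $j=0$ and $m>0$, the term $q^m$ cancels in each case of the definition (in the case involving $G_1$, $m$ is even), and the same conclusion holds. If $j=m=0$, the coefficient is $1$ for $i=a$ and $0$ for $i=-a\ne0$. The other elements with the same coordinates carry additional positive powers of $v$. Hence $\hat{\uH}_a=\uH_{d_{2a+1}}$.
\end{proof}

From \eqref{top} and \eqref{desc} we read off the leading coefficients.

\begin{corollary}\label{mu}
Let $d=d_{2a+1}$. Then $\mu(x,d)=1$ if $x\in\{s_2d,ds_2\}$, or if $x=w_{i,j}$ with $|i|\ge|j|=1$ and $m\ge2\kappa$. Otherwise $\mu(x,d)=0$.
\end{corollary}

\section{Kazhdan-Lusztig basis for the whole thin region}

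In this section and the next, $a\ge1$, $d=d_{2a+1}$ and $t=t_{a+1}$. Let $\iota(x)=x^{-1}$ if $a$ is odd and $\iota(x)=\varphi(x)^{-1}$ if $a$ is even. This anti-automorphism fixes $d$ and sends $t$ to $s_0$. We extend it to $\mathcal H$.

\subsection{The recurrences}

\begin{proof}[Proof of Theorem \ref{conj}(2) and (3)]
The elements $s_2d$ and $ds_2$ have unique reduced expressions, which do not end in $t$. By Corollary \ref{mu}, the sum in \eqref{mult} for $\uH_d\uH_t$ therefore runs over the elements $y^t_{c,1}$ with $a-c-1\ge2\kappa$. Here $\kappa=2$ if $a$ and $c$ are odd, and $\kappa=1$ otherwise. This is the range in Definition \ref{defR}. Together with Proposition \ref{rec} we get
\begin{equation}\label{right}
\uH_d\uH_t=\uH_{dt}+\bR^1_a,\qquad \uH_{dt}\uH_{s_2}=\uH_{d_{2a+3}}+\uH_d+\bR^2_a ,
\end{equation}
which is part (2). Applying $\iota$ to the first identity gives $\uH_{s_0}\uH_d=\uH_{s_0d}+\bL$ with $\bL=\iota(\bR_a^1)$. Since $\theta_n^{-1}=\theta_n$, these are the second and fourth lines of part (3).

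Write $\uH_{s_0}\uH_{dt}=\uH_{s_0dt}+\bE$. Let $\mathcal I$ be the left ideal spanned by the $\uH_y$ with $D_R(y)=\{t,s_2\}$. By \eqref{mult} and \eqref{desc}, $\uH_{s_0d}\uH_t\in\uH_{s_0dt}+\mathcal I$. Also $\bR^1_a\in\mathcal I$. Expanding $\uH_{s_0}\uH_d\uH_t$ in two ways shows that
\[
\bE-\bL\uH_t\in\mathcal I .
\]
The coefficients of $\bE$ on the basis of $\mathcal I$ are the numbers $\mu(y,dt)$ with $s_0y<y$, and these appear in the second identity of \eqref{right}. So the component of $\bE$ in $\mathcal I$ consists of the terms of $\bR^2_a$ having $s_0$ as a left descent. It is $\sum_{n\le k-3}\uH_{\theta'(1,n)}$ if $a=2k$, and $0$ if $a$ is odd. Theorem \ref{known}(b) and (c) give
\begin{align*}
\bL\uH_t&=\sum_{n\le k-2}\uH_{\theta'_ns_1}+\sum_{n\le k-3}\bigl(\uH_{\theta'_ns_1}+\uH_{\theta'(1,n)}+\uH_{\theta'(1,n-1)}\bigr)&&(a=2k),\\
\bL\uH_t&=\sum_{n\le k-2}\bigl(\uH_{\theta'_ns_1s_2s_0}+\uH_{\theta'_ns_1}\bigr)+(v+v^{-1})\sum_{n\le k-3}\uH_{\theta'_n}&&(a=2k+1).
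\end{align*}
Replacing the component in $\mathcal I$ by the one just found, we obtain
\begin{equation}\label{Z}
\bL\uH_t-\bE=\begin{cases}\sum_{n\le k-4}\uH_{\theta'(1,n)},&\text{if } a=2k;\\[2pt](v+v^{-1})\sum_{n\le k-3}\uH_{\theta'_n},&\text{if } a=2k+1.\end{cases}
\end{equation}
The resulting values of $\bE$ give the third and first lines of part (3).
\end{proof}

\subsection{Closed formulas}

Up to $\varphi$, every element of the thin region is of the form $d$, $dt$, $s_0d$ or $s_0dt$. For $x\in W$, let $\bar x$ be the longest element of $x\langle t,s_2\rangle$, and let $\hat x$ be the longest element of $\langle s_0,s_2\rangle x\langle t,s_2\rangle$. Put $l=1$ if both coordinates of $\bar x$ are negative, and $l=0$ otherwise. Define
\[
R(x)=[z^{a+1-\|\bar x\|}]\,\frac{q^3z^3\rho_l}{\Pi},\qquad L(x)=R(\iota(x)),\qquad Z(x)=[z^{a+2-\|\hat x\|}]\,\frac{q^6z^6}{\Pi}.
\]

\begin{theorem}\label{rest}
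Let $Q=Q_a$ be the function in Theorem \ref{main}. As functions of $x$,
\[
P_{x,dt}=Q*t-R,\qquad P_{x,s_0d}=s_0*Q-L,\qquad P_{x,s_0dt}=s_0*Q*t-s_0*R-L*t+Z .
\]
\end{theorem}
\begin{proof}
The first two formulas follow from \eqref{right} and Proposition \ref{Rform}, since $R=R^1$. For the third, we have $\uH_{s_0dt}=\uH_{s_0}\uH_d\uH_t-\uH_{s_0}\bR^1_a-\bE$. So it suffices to show that \eqref{Z} equals $\Phi_{2a+3}(Z)$. We evaluate at $\hat x$, where $p=0$ and $\|\hat x\|$ is even. Lemma \ref{ypoly} gives the value
\[
q^6\,[z^{a-4-\|\hat x\|}]\,\frac{N}{(1-q^2z^2)\Delta_1},
\]
with $N=1+qz^2$ for $a$ even and $N=(1+q)z$ for $a$ odd. These are the even and odd parts of $(1+z)(1+qz)$, so the value is $Z(x)$.
\end{proof}

\subsection{The expansion of $\uH_{d_{4k+3}}$}

\begin{proof}[Proof of Theorem \ref{conj}(1)]
We fix $x$ and compare generating functions in $k$. Let $n_e$ be the number of letters $\sigma_e$ in the coordinates of $x$. Let $l_e$ and $r_e$ be the numbers of coordinates that begin and end with $\sigma_e$, respectively. Put $\epsilon=n_1-n_0$. If both coordinates are nonzero, then $l_1=2-l_0$, $r_1=2-r_0$ and $\epsilon=2-l_0-r_0$. Call $x$ \emph{special} if both coordinates are positive and odd. We write $T=z^2$ and $\Delta=(1-q^2T)\Delta_1=(1+z)(1+qz)\Pi$.

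\medskip\noindent\textbf{Step 1: the ingredients.}
Lemma \ref{interval} says that $x\le\theta_n$ if and only if $n_0\le n$. By Theorem \ref{known} and Lemma \ref{rule},
\[
\sum_nP_{x,\theta_n}T^n=\frac{T^{n_0}}{\Delta_1},\qquad \sum_nP_{x,s_2s_0\theta_n}T^n=\frac{\beta_{l_0}T^{n_0}}{\Delta_1},
\]
where $\beta_0=1+(q+q^2)T$, $\beta_1=T^{-1}+q+q^2T$ and $\beta_2=(1+q)T^{-1}+q^2$. At $q=0$ the block rule for $s_0$ reads $(F_0,F_0,F_0,F_1)$. That is, it deletes a final $\sigma_0$, if there is one, from the longest coordinate that has one. Applying this on one side and then on both sides, we get for $n\ge0$
\begin{align}
x\le\theta_ns_0s_2&\iff n_0-\chi(r_0>0)\le n,\label{B1}\\
x\le s_2s_0\theta_ns_0s_2&\iff n_0-\chi(r_0>0)-\chi(l_0>0)+\chi(x\in\mathcal E)\le n.\label{B2}
\end{align}
Here $\mathcal E$ is the set where the first deletion removes the only initial $\sigma_0$. Its elements have coordinates $\{-1,i\}$, with $i=0$ or $i$ positive and odd. Applying $\varphi$ exchanges the indices $0$ and $1$ in all these statements. Three consequences follow.

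First, Theorem \ref{main} at $q=0$, with $m=2(k-n_0)+1-\epsilon$, shows that $x\le d_{4k+3}$ if and only if $k\ge n_0+\chi(x\text{ special})$.

Second, the left-hand side of the inequality in the $\varphi$-image of \eqref{B2} equals $n_0$ for special $x$. It equals $0$ for the coordinates $\{1,0\}$ and $\{0,0\}$, and it is less than $n_0$ otherwise. So for $k\ge2$ the $\bD$-term is supported on the special $x$ with $n_0=k-1$. For $k=1$ this holds by inspection.

Third, for $n\ge0$ the element $x$ occurs in $\bU_{s_2s_1\theta'_ns_1s_2}$ if and only if $n\ge n_0-\nu_1$, and in $\bU_{\theta_ns_0s_2}$ if and only if $n\ge n_0-\nu_2$. If both coordinates are nonzero, we take
\[
\nu_1=\chi(l_0>0)+\chi(r_0>0),\qquad \nu_2=\chi(r_0>0)+\chi(l_0=2).
\]
Otherwise we take the values in the table of Step 3. The numbers $n_0-\nu_1$ and $n_0-\nu_2$ are non-negative, except that the first is $-1$ for $x\le s_2s_1s_0s_2$ and the second is $-1$ for $x\le s_2$. Now $P_{x,s_2s_1s_0s_2}=\chi(x\le s_2s_1s_0s_2)+q\chi(x\le s_2)$. So the term $v\uH_{s_2s_1s_0s_2}$ has the effect of extending both $\bU$-sums to $n=-1$.

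\medskip\noindent\textbf{Step 2: the right-hand side.}
Write the right-hand side of part (1) as $\Phi_{4k+3}(F_k)$, and let $F_0$ correspond to $\bN_{d_3}$. A term $v^e\Phi_N(F)$ contributes $q^{(4k+3-N-e)/2}F$ to $F_k$. Put $\xi=T+qT(1-T)$ if $x$ is special, and $\xi=1$ otherwise. Then $T^{-n_0}\sum_kF_k(x)T^k$ equals
\[
\frac{\xi}{1-T}+\frac{(q^2+q^3)T^2}{\Delta_1}+\frac{q^5T^3(1+T^\epsilon)}{\Delta}+\frac{qT^{2-\nu_1}+q^2T^{2-\nu_2}}{(1-T)(1-q^2T)}+\frac{q^2T^2(\beta_{l_0}+T^\epsilon\beta_{l_1})}{\Delta}.
\]
The five terms come from $\bN+v\bD$, from $\uH_{\theta_{k-2}}$, from the first sum, from the $\bU$-terms with $\uH_{s_2s_1s_0s_2}$, and from the last two summands. Their total is $\Omega/\Delta$, where
\begin{align*}
\Omega={}&(1-q^2T^2)\bigl((1-q^2T)\xi+qT^{2-\nu_1}+q^2T^{2-\nu_2}\bigr)\\
&+q^2T^2\bigl(1+q-q^2T+q^3T^{1+\epsilon}+\beta_{l_0}+T^\epsilon\beta_{l_1}\bigr).
\end{align*}

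\medskip\noindent\textbf{Step 3: comparison.}
Put $\Lambda=(1-T)(1+qT)$ and
\begin{align*}
A_0&=1+qT+2(q^2+q^3)T^2+q^4T^3+q^5T^4,& A_1&=1+q+2q^2T+2q^3T^2+(q^4+q^5)T^3,\\
A_2&=1+(q+q^2+q^3)(T+qT^2)+q^5T^3,& A_3&=1+q+q^2+(q^2+q^3)T+(q^3+q^4+q^5)T^2,\\
A_4&=1+q+2q^2+(2q^3+q^4+q^5)T.
\end{align*}
Substituting in $\Omega$ gives the following values. The left table is for two nonzero coordinates, and the right one is for coordinates $\{i,0\}$.
\[
\begin{array}{c|ccc}
l_0\backslash r_0&0&1&2\\\hline
0&TA_1&A_0&A_2\\
1&A_0&A_1&A_3\\
2&A_2&A_3&A_4
\end{array}
\qquad
\begin{array}{l|cccc|l}
i&\epsilon&(l_0,l_1)&\nu_1&\nu_2&\Omega\\\hline
>0\text{, odd}&1&(0,1)&1&0&A_0-q^2T\Lambda\\
<0\text{, odd}&-1&(1,0)&2&1&A_3-q^2\Lambda\\
\ne0\text{, even}&0&(0,1),(1,0)&1&1&A_1-q\Lambda\\
0&0&(0,0)&1&1&A_1-(q+q^2T)\Lambda
\end{array}
\]
On the other hand,
\[
\sum_mG_0(m)z^m=\frac{A_0+zA_1}{\Delta},\qquad\sum_mG_1(m)z^m=\frac{zA_2+z^2A_3}{\Delta},\qquad\sum_m\eta(m)z^m=\frac{(qz+q^2z^2)\Lambda}{\Delta},
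\]
and the odd part of $\sum_mG_2(m)z^m$ is $z^3A_4/\Delta$. For $a=2k+1$ we have $m=2(k-n_0)+1-\epsilon$ and $\kappa=\chi(l_0=2)+\chi(r_0=2)$. In every case of the tables, $z^{1-\epsilon}\Omega/\Delta$ is the part of parity $1-\epsilon$ of the series prescribed by Theorem \ref{main}. Hence $F_k(x)=P_{x,d_{4k+3}}$.
\end{proof}

\section{Vertices of infinite valency}

A right \emph{$t$-string} is a triple $(yt,yts_2,yts_2t)$ or $(ys_2,ys_2t,ys_2ts_2)$, where $y$ is shortest in $y\langle t,s_2\rangle$. Consecutive members of a string are \emph{neighbours}. Extend $\mu$ symmetrically. Lusztig's identities \cite[(10.4.2)]{Lu85} contain the following statement. If $(w,wt,wts_2)$ is a $t$-string and $xt<x<xs_2$, then
\begin{equation}\label{string}
\mu(x,wt)=\sum_y\mu(y,w),
\end{equation}
where $y$ runs over the neighbours of $x$ in its $t$-string. The same holds on the left.

\begin{proof}[Proof of Theorem \ref{valency}]
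We first show that only thin elements $w$ matter. With finitely many exceptions, an element $w$ outside the thin region is a reduced product $uy\tilde u$, where $\ell(u),\ell(\tilde u)\le3$ and $y$ is $\theta(m,n)$, $\theta'(m,n)$ or $e_{3k+1}$ (for the thick region see \cite[\S5]{Wa}). By Theorem \ref{known}(a) and (d), the coefficient of $\bH_x$ in $\uH_y$ vanishes at $v=0$ to order at least $(\ell(y)-\ell(x))/3$. By positivity, $\uH_w$ is bounded coefficientwise by a product of $\uH_y$ with at most six factors $\uH_s$. Each factor shifts lengths and orders by at most one. So $\mu(x,w)\ne0$ bounds $\ell(w)-\ell(x)$ for such $w$.

Now fix $x$ and let $a$ be large. We let the parity of $a$ vary and also allow the $\varphi$-images of $w$, so that both letters $s_0,s_1$ occur on each side. By \eqref{desc}, $\mu(x,w)\ne0$ forces $x$ to have all the descents of $w$. All lists below are understood up to $\varphi$.

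\medskip\noindent\textbf{Case A.} $w=d$. By Corollary \ref{mu}, $\mu(x,w)\neq0$ exactly for $x=w_{i,\pm1}$ with $i\ne0$. By \eqref{dict}, these are $s_2s_1s_0s_2$ and the elements $u\theta_n\tilde u$ with $u\in\{1,s_2s_0\}$ and $\tilde u\in\{1,s_0s_2\}$.

\medskip\noindent\textbf{Case B.} $w=dt$. If $xs_2<x$, then \eqref{right} gives exactly the elements $y^t_{c,2}$, that is, $\theta(1,n)$ and $s_2s_0\theta(1,n)$. Otherwise \eqref{string} and positivity give exactly the right neighbours of the elements in Case A. The relevant strings are
\[
(u\theta_n,\ u\theta_ns_0,\ u\theta_ns_0s_2),\quad(u\theta_ns_0,\ u\theta_ns_0s_2,\ u\theta_ns_0s_2s_1),\quad(s_2s_1s_0,\ s_2s_1s_0s_2,\ s_2s_1s_0s_2t).
\]
So the right factor $\tilde u$ is replaced by $s_0$ or $s_0s_2s_1$, and the final $s_2$ of $s_2s_1s_0s_2$ by $1$, $s_2s_0$ or $s_2s_1$.

\medskip\noindent\textbf{Case C.} $w=s_0d$. We get the inverses of the elements in Case B.

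\medskip\noindent\textbf{Case D.} $w=s_0dt$. If $s_2$ fails to be a descent of $x$ on at least one side, \eqref{string} gives the left neighbours of the elements in Case B and the right neighbours of those in Case C. The elements found so far are exactly those in the theorem other than $\theta(2,n)$.

It remains to treat $D_L(x)=\{s_0,s_2\}$ and $D_R(x)=\{t,s_2\}$. Then $x=\theta'(m,n)$ with $t=t_m$. Since $\ell(w)-\ell(x)$ must be odd, $m$ is even and $t=s_0$. The case $m=0$ is already listed, so let $m\ge2$. Put $g=m+1$, $f=g+2n$ and $N=a+2-f-g$. In \eqref{wreath} we have $x=(-f,-g)$. Hence $s_0xs_0$, $s_0x$, $xs_0$ and $x$ have second coordinates $g-2$, $g-1$, $1-g$ and $-g$, with $\kappa=0,1,1,2$. Theorem \ref{rest} gives
\[
P_{x,w}=[z^N]\,\frac{(\rho_0+qz\rho_1-q^3z^3)^2}{\Pi}=[z^N]\,\frac{(1+qz^2+q^2z^3)^2}{\Pi}.
\]
As in \eqref{top}, this polynomial is monic of degree $N$. Since $\ell(w)-\ell(x)=2N+g-2$, we have $\mu(x,w)\ne0$ exactly when $g=3$, that is, when $m=2$.
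\end{proof}

\end{document}
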